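\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title{Linked Grassmannians via products of circular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

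\begin{abstract}
We give a short proof of the theorem of He and Zhang on linked Grassmannians of locally linearly independent lattice configurations. Such a configuration is a tree. We show that its linked Grassmannian is smoothly equivalent to an open subscheme of a product of copies of the matrix scheme $XY=YX=\pi$, one for each edge. The closures of the strata of the special fiber, as well as flatness, reducedness and Cohen-Macaulayness, are then read off from a single factor. Beyond standard algebraic geometry, the proof quotes only textbook facts on algebras with straightening law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we reprove the main theorem of He and Zhang \cite{HZ} on \textit{linked Grassmannians}. The linked Grassmannian $LG_r(\Gamma)$ is a projective scheme over a discrete valuation ring $R$, attached to a convex configuration $\Gamma$ of lattices of rank $d$. Its generic fiber is a Grassmannian. Its special fiber $LG_r(\Gamma)_0$ parametrizes the subrepresentations of dimension $(r,\dots,r)$ of a quiver representation $M_\Gamma$. One would like to describe this fiber, and to know whether $LG_r(\Gamma)$ equals the closure of its generic fiber, which is the \textit{Mustafin degeneration} $M_r(\Gamma)$ of \cite{Hab}.

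\medskip
Faltings \cite{Fal} proved the equality for $r=1$, and G\"ortz \cite{Gor} proved it when $\Gamma$ is a simplex. For the chains introduced by Osserman \cite{Oss06}, flatness and Cohen-Macaulayness are due to Helm and Osserman \cite{HO}. He and Zhang treated all \textit{locally linearly independent} configurations (Definition \ref{defn:lli}). Their result is \cite[Theorem 1.1]{HZ}, which is made precise in Propositions 3.2 and 3.7 and Theorems 3.8 and 3.12 of \textit{loc.\ cit.} We prove all of it:

\begin{thm}[Propositions \ref{prop:sub}, \ref{prop:strata}, Theorems \ref{thm:components}, \ref{thm:flat}]\label{thm:main}
Suppose that $\Gamma$ is locally linearly independent.
\begin{enumerate}
\item A subrepresentation of $M_\Gamma$ is determined up to isomorphism by its dimension vector $\ux$ and the vector $\rho$ of ranks of its arrows: it is the direct sum \eqref{eq:sum}. The pairs $(\ux,\rho)$ that occur are the integer solutions of \eqref{eq:ineq}.
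\item For each $\ux$, the isomorphism classes $\cS_\rho$ are irreducible locally closed subsets of the quiver Grassmannian $\Gr(\ux,M_\Gamma)$. The closure of a non-empty $\cS_\rho$ is $\bigcup_{\rho'\le\rho}\cS_{\rho'}$.
\item The irreducible components of $LG_r(\Gamma)_0$ are the closures of the strata of projective subrepresentations. They are indexed by the solutions of \eqref{eq:comp}, and each has dimension $r(d-r)$.
\item The scheme $LG_r(\Gamma)$ is flat over $R$, integral and Cohen-Macaulay. Its fibers are reduced and Cohen-Macaulay, and $LG_r(\Gamma)=M_r(\Gamma)$.
\end{enumerate}
\end{thm}

The proof in \cite{HZ} needs a separate argument for nearly every assertion. Subrepresentations are decomposed by a double induction with four cases. Closures are found by constructing degenerations inside $M_\Gamma$, and the non-empty strata by locating a non-zero minor of a matrix of generic coefficients. Irreducibility is deduced from Faltings' theorem, and Cohen-Macaulayness from the two-lattice case \cite{HO} by induction on $|\Gamma|$. Reducedness uses the smoothness of Osserman's simple points \cite{Oss14}, and flatness comes last. The sequel \cite{HZ2} extends the theorem to a larger class of configurations, which we do not consider, and draws in addition on affine Schubert varieties and local models.

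\medskip
Our proof rests on one observation: \emph{for a subrepresentation $U$ of $M_\Gamma$, the dimension of $\Hom(U,M_\Gamma)$ depends only on the dimension vector of $U$}. As a consequence, forgetting the embedding of $U$ is a smooth morphism, even over $R$ (Proposition \ref{prop:smooth}). Once the embedding is forgotten, different edges of the tree $\Gamma$ no longer interact, so the target is a product over the edges. Irreducibility of the strata, their closures and dimensions, and all of part (4) thus become statements about one pair of matrices with $XY=YX=\pi$. Part (1) is proved by choosing two families of complementary subspaces.

\medskip
Several ingredients come from earlier work. The tree and the indecomposable representations are those of \cite{HZ}. The correspondence between a quiver Grassmannian and a space of representations is standard \cite[\S 2]{CFR}. He and Zhang use it to compute dimensions of strata, and they list the Hom spaces between indecomposables \cite[Proposition 3.5, Lemma 3.6]{HZ}. Obtaining a vector bundle from Hom spaces of constant dimension is a technique of Bongartz \cite{Bon}; see also \cite{Oss11} for certain chains. For two lattices, the reduction to $XY=YX=\pi$ was made by a computation in charts in \cite{Gor} and \cite[Theorem 3.2]{HO}. What we add is the smoothness of the correspondence for an arbitrary tree, and the deduction of the theorem from it.

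\medskip
The special fiber of $XY=YX=\pi$ is the \textit{variety of circular complexes} \cite{Str,MT}. The properties of this scheme that we need are known, and they enter \cite{HZ} through \cite[\S 4]{HO}. So that no part of the difficulty is left in a citation, we include a one-page proof. The use of straightening laws for this scheme goes back to Strickland \cite{Str}. Our version works with maximal minors only, and so reduces to the classical shuffle relations.

\subsection*{Roadmap}
Section \ref{sec:defn} recalls the definitions and shows that $\Gamma$ is a tree (\ref{lem:tree}). In Section \ref{sec:geometry} we classify the subrepresentations of $M_\Gamma$ (\ref{prop:sub}), construct the smooth morphism (\ref{prop:smooth}), and deduce the rest of Theorem \ref{thm:main} (\ref{prop:strata}, \ref{thm:components}, \ref{thm:flat}). Appendix \ref{app} treats the scheme $XY=YX=\pi$.

\subsection*{Notations and conventions}
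\begin{nt}
We fix a discrete valuation ring $R$ with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$, in any characteristic. We also fix integers $0<r<d$ and a $K$-vector space $V$ of dimension $d$. A subscript $0$ on an $R$-scheme denotes its special fiber. Integer vectors are ordered componentwise, and $\mathbf r=(r,\dots,r)$.
\end{nt}

\begin{nt}
In a finite tree $T$, we write $v\sim w$ for adjacent vertices and call the ordered pair $vw$ an \textit{arrow}. Deleting the edge $\{v,w\}$ splits the vertices into the part $A_{vw}$ containing $v$ and the part $A_{wv}$ containing $w$. The arrow $vw$ \textit{points away from} $u$ if $u\in A_{vw}$.
\end{nt}

\subsection*{Convention on quiver representations}
A \textit{representation} $U$ of $T$ consists of finite-dimensional $\kappa$-vector spaces $U_v$ and, for each arrow $vw$, a linear map $g_{vw}\colon U_v\to U_w$, subject to $g_{wv}g_{vw}=0$. Its \textit{dimension vector} $\ux$ and \textit{rank vector} $\rho$ are given by $x_v=\dim U_v$ and $\rho_{vw}=\rk g_{vw}$. For arbitrary vertices $u,v$, we let $g_{uv}$ be the composite along the shortest path from $u$ to $v$.

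\section{Linked Grassmannians: Definitions and the Associated Tree}\label{sec:defn}
In this section we recall the setting of \cite{HZ} and prove the one fact about lattices that we need.

\subsection{Definitions}
Let $\Gamma$ be a finite non-empty set of homothety classes of lattices in $V$. We assume it is \textit{convex}: $[L\cap L']\in\Gamma$ whenever $[L],[L']\in\Gamma$. Choose a representative $L_v$ of each $v\in\Gamma$, and put $\ov L_v=L_v/\pi L_v$. Let $F_{uv}\colon L_u\to L_v$ be the unique map that is multiplication by a power of $\pi$ and has non-zero reduction $f_{uv}\colon\ov L_u\to\ov L_v$.

\begin{defn}
For $\ux\in\ZZ_{\ge0}^\Gamma$, let $LG_\ux(\Gamma)\subset\prod_v\Gr(x_v,L_v)$ be the closed subscheme whose points over an $R$-scheme $S$ are the tuples of subbundles $\cE_v\subset L_v\otimes\cO_S$ of rank $x_v$ with $F_{uv}(\cE_u)\subset\cE_v$ for all $u,v$. The \textit{linked Grassmannian} is $LG_r(\Gamma)=LG_{\mathbf r}(\Gamma)$. Its generic fiber is $\Gr(r,V)$, and the scheme-theoretic closure of this fiber is $M_r(\Gamma)$.
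\end{defn}

Distinct classes $v,w$ are \textit{adjacent} if they have representatives with $\pi L\subset L'\subset L$. In that case, by the elementary divisor theorem, $L_v$ and $L_w$ have bases in which
\begin{equation}\label{eq:edge}
F_{vw}=\begin{pmatrix}1_m&0\\0&\pi 1_{d-m}\end{pmatrix},\qquad
F_{wv}=\begin{pmatrix}\pi 1_m&0\\0&1_{d-m}\end{pmatrix},\qquad 0<m<d.
\end{equation}
Put $m_{vw}=\rk f_{vw}$. Then $m_{vw}+m_{wv}=d$, and $\ker f_{vw}=\im f_{wv}$ has dimension $m_{wv}$.

\begin{defn}\label{defn:lli}
We call $\Gamma$ \textit{locally linearly independent} if for every $v\in\Gamma$ the sum of the subspaces $\ker f_{vw}\subset\ov L_v$, over all $w\in\Gamma$ adjacent to $v$, is direct.
\end{defn}

\subsection{The associated tree}
From now on $\Gamma$ is locally linearly independent.

\begin{lem}\label{lem:tree}
The adjacency graph $T$ of $\Gamma$ is a tree, and each $F_{uv}$ is the composite of the maps $F$ along the shortest path from $u$ to $v$.
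\end{lem}
\begin{proof}
Represent two classes of $\Gamma$ by lattices $L\subset L'$. The classes $[L'\cap\pi^{-k}L]$, for $k\ge0$, lie in $\Gamma$ and lead from $[L]$ to $[L']$. Consecutive ones are equal or adjacent, so $T$ is connected.

Let $v_0,\dots,v_n$ be a walk with $n\ge1$ and $v_{i-1}\ne v_{i+1}$ for all $i$. By local linear independence, $f_{v_iv_{i+1}}$ is injective on $\ker f_{v_iv_{i-1}}=\im f_{v_{i-1}v_i}$. So the composite of the maps $f$ along the walk has rank $m_{v_0v_1}$. As this rank is positive, the composite of the maps $F$ is $F_{v_0v_n}$. As it is less than $d$, we have $v_n\ne v_0$. Thus $T$ has no cycles.
\end{proof}

Hence only adjacent pairs $u,v$ are needed in the definition of $LG_\ux(\Gamma)$. The spaces $\ov L_v$ and the maps $f_{vw}$ form a representation $M_\Gamma$ of $T$, and $LG_\ux(\Gamma)_0$ is the quiver Grassmannian $\Gr(\ux,M_\Gamma)$ of its subrepresentations of dimension $\ux$. (In the notation of \cite{HZ}, $Q(\Gamma)$ is the quiver formed by the arrows of $T$, and $J_\Gamma$ is generated by the cycles of length two.)

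\section{Geometry of Linked Grassmannians, One Edge at a Time}\label{sec:geometry}
In this section we prove Theorem \ref{thm:main}. We first describe the points of the special fiber, and then compare the whole scheme with a product over the edges of $T$.

\subsection{Classification of subrepresentations}
Call a representation $U$ \textit{independent} if, for every $v$, the sum of the kernels $N_{vw}=\ker g_{vw}$ over $w\sim v$ is direct. This property passes to subrepresentations and direct sums, and $M_\Gamma$ has it.

Let $P_v$ be the representation with $\kappa$ at every vertex, the identity on the arrows pointing away from $v$, and zero on the other arrows. For an arrow $vw$, let $R_{vw}$ be the quotient of $P_v$ obtained by replacing the spaces on $A_{wv}$ by zero. Both are independent. Evaluation at $1\in\kappa$ at the vertex $v$ gives, for every representation $U$,
\begin{equation}\label{eq:hom}
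\Hom(P_v,U)=U_v,\qquad \Hom(R_{vw},U)=\ker g_{vw};
\end{equation}
the morphism corresponding to $a\in U_v$ sends $1$ at the vertex $u$ to $g_{vu}(a)$. So $P_v$ and $R_{vw}$ have endomorphism ring $\kappa$ and are indecomposable. Moreover $P_v$ is projective, while its proper quotient $R_{vw}$ is not. For a pair $(\ux,\rho)$ of integer vectors, set
\begin{equation}\label{eq:bh}
b_v=x_v-\sum_{w\sim v}(x_v-\rho_{vw}),\qquad h_{vw}=x_v-\rho_{vw}-\rho_{wv}.
\end{equation}

\begin{lem}\label{lem:decomp}
An independent representation $U$ of any finite tree is isomorphic to
\begin{equation}\label{eq:sum}
\bigoplus_vP_v^{b_v}\oplus\bigoplus_{vw}R_{vw}^{h_{vw}}.
\end{equation}
\end{lem}
\begin{proof}
Choose a complement $B_v$ of $\bigoplus_wN_{vw}$ in $U_v$, and a complement $H_{vw}$ of $\im g_{wv}$ in $N_{vw}$. Their dimensions are $b_v$ and $h_{vw}$, and
\begin{equation}\label{eq:rec}
U_v=B_v\oplus\bigoplus_{w\sim v}N_{vw},\qquad
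N_{vw}=H_{vw}\oplus g_{wv}\Big(B_w\oplus\bigoplus_{z\sim w,\ z\ne v}N_{wz}\Big).
\end{equation}
Here $g_{wv}$ is injective on the space in parentheses, which is a complement of $N_{wv}$. Substitute the second formula into the first repeatedly. Each step moves one edge further from $v$, so the process ends. It expresses $U_v$ as the direct sum of injective images $g_{uv}(B_u)$, one for each vertex $u$, and $g_{uv}(H_{uz})$, one for each arrow $uz$ pointing away from $v$. This says that the morphism
\[
\bigoplus_u(P_u\otimes B_u)\oplus\bigoplus_{uz}(R_{uz}\otimes H_{uz})\longrightarrow U
\]
given by \eqref{eq:hom} is bijective at $v$.
\end{proof}

The next lemma is the observation announced in the introduction.

\begin{lem}\label{lem:hom}
If $U$ is independent with dimension vector $\ux$, then
\[
\dim\Hom(U,M_\Gamma)=\delta(\ux):=d\sum_vx_v-\sum_{vw}m_{vw}x_v .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:decomp} and \eqref{eq:hom}, the dimension is $d\sum_vb_v+\sum_{vw}m_{wv}h_{vw}$. Substitute \eqref{eq:bh}. The coefficient of $\rho_{vw}$ is $d-m_{wv}-m_{vw}=0$, and the remaining terms give $\delta(\ux)$.
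\end{proof}

Since $T$ has $|\Gamma|-1$ edges, a constant vector has $\delta(x,\dots,x)=xd$.

\begin{prop}\label{prop:sub}
Every subrepresentation of $M_\Gamma$ has the form \eqref{eq:sum}. A pair $(\ux,\rho)$ of integer vectors comes from a subrepresentation if and only if, for all vertices $v$ and arrows $vw$,
\begin{equation}\label{eq:ineq}
b_v\ge0,\qquad h_{vw}\ge0,\qquad x_v\le d,\qquad x_v-\rho_{vw}\le m_{wv}.
\end{equation}
\end{prop}
\begin{proof}
The first claim and the necessity of \eqref{eq:ineq} follow from Lemma \ref{lem:decomp} and the inclusions $U_v\subset\ov L_v$ and $N_{vw}\subset\ker f_{vw}$.

Conversely, assume \eqref{eq:ineq} and let $U$ be the direct sum \eqref{eq:sum}. The linear endomorphism $(\ux,\rho)\mapsto(b,h)$ sends the invariants of $P_v$ and $R_{vw}$ to the corresponding standard basis vectors. It is therefore bijective, and $U$ has invariants $(\ux,\rho)$. We have to embed $U$ in $M_\Gamma$.

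In the notation of Lemma \ref{lem:decomp}, a morphism $\phi\colon U\to M_\Gamma$ amounts to an arbitrary choice of linear maps $B_v\to\ov L_v$ and $H_{vw}\to\ker f_{vw}$. Injectivity on a given subspace of some $U_v$ is an open condition on the vector space $\Hom(U,M_\Gamma)$. So finitely many such conditions can be met together once each can be met alone.

We show by induction on $|A_{wv}|$ that some $\phi$ is injective on $N_{vw}$. Let $N'=\bigoplus_{z\sim w,\,z\ne v}N_{wz}$, and use the inductive hypothesis to choose $\phi$ injective on each summand. Since $\phi_w(N_{wz})\subset\ker f_{wz}$, local linear independence at $w$ shows that $f_{wv}\phi_w=\phi_vg_{wv}$ is injective on $N'$. Now alter $\phi$ on $H_{vw}$ and $B_w$ only. These spaces do not occur in the expansion of $N'$ by \eqref{eq:rec}, so $\phi$ is unchanged on $N'$ and on $g_{wv}(N')$. On the complement $H_{vw}\oplus g_{wv}(B_w)$ of $g_{wv}(N')$ in $N_{vw}$, we can make $\phi_v$ any linear map to $\ker f_{vw}=\im f_{wv}$. As $\dim N_{vw}\le m_{wv}$, some choice is injective on $N_{vw}$.

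Finally, fix $v$ and take $\phi$ injective on every $N_{vw}$. By local linear independence it is injective on $\bigoplus_wN_{vw}$. As $x_v\le d$, altering $\phi$ on $B_v$ makes it injective on $U_v$. Hence a general $\phi$ is injective at all vertices.
\end{proof}

\subsection{Comparison with a product}
Fix $\ux\in\ZZ_{\ge0}^\Gamma$. Let $Z$ be the affine $R$-scheme of tuples $g=(g_{vw})$ of $x_w\times x_v$ matrices, indexed by the arrows, such that $g_{wv}g_{vw}=\pi\cdot1$ for every arrow. Each equation involves only one edge, so $Z$ is a product over $R$ with one factor for each edge.

Let $\cF$ be the scheme of pairs $(g,\phi)$, where $g\in Z$ and the maps $\phi_v\colon\cO^{x_v}\to L_v\otimes\cO$ have rank $x_v$ at every point and satisfy
\begin{equation}\label{eq:link}
F_{vw}\phi_v=\phi_wg_{vw}\quad\text{for every arrow }vw.
\end{equation}
Setting $\sigma(g,\phi)=(\im\phi_v)_v$ and $\tau(g,\phi)=g$, we obtain morphisms
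\[
LG_\ux(\Gamma)\xleftarrow{\ \sigma\ }\cF\xrightarrow{\ \tau\ }Z .
\]

\begin{prop}\label{prop:smooth}
The morphisms $\sigma$ and $\tau$ are smooth, and $\sigma$ is surjective. More precisely:
\begin{enumerate}
\item $\sigma$ is a Zariski locally trivial bundle with fiber $\prod_v\GL_{x_v}$;
\item $\tau$ identifies $\cF$ with an open subscheme of a vector bundle of rank $\delta(\ux)$ over an open subscheme $Z^\circ$ of $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A point of $\cF$ is a point $(\cE_v)$ of $LG_\ux(\Gamma)$ together with a basis of each $\cE_v$. Indeed, $g_{vw}$ must be the matrix of $F_{vw}\colon\cE_v\to\cE_w$, and then $g_{wv}g_{vw}=\pi$ holds automatically.

(2) View \eqref{eq:link} as a linear system over $Z$ in the $d\sum_vx_v$ entries of $\phi$. Then $\cF$ is open in the scheme of its solutions. Fix an edge $\{v,w\}$, and split $\phi_v$ into an upper block $\phi'_v$ and a lower block $\phi''_v$ according to \eqref{eq:edge}; do the same for $\phi_w$. The equations for this edge are
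\[
\phi'_v=\phi'_wg_{vw},\qquad \phi''_w=\phi''_vg_{wv},\qquad
\phi'_vg_{wv}=\pi\phi'_w,\qquad \phi''_wg_{vw}=\pi\phi''_v .
\]
The last two follow from the first two on multiplying by $g_{wv}$ and $g_{vw}$ respectively, so we discard them. In total $\sum_{vw}m_{vw}x_v$ scalar equations remain. Let $Z^\circ\subset Z$ be the open set where they are linearly independent, that is, where the solution space has dimension $\delta(\ux)$. Over $Z^\circ$ the solutions form the kernel of a surjection of vector bundles. So it suffices to show that $\tau(\cF)\subset Z^\circ$.

At a $\kappa$-point of $\cF_0$, the tuple $g$ is a representation $U$ that embeds in $M_\Gamma$. The solution space is $\Hom(U,M_\Gamma)$, which has dimension $\delta(\ux)$ by Lemma \ref{lem:hom}. Hence the open set $\tau^{-1}(Z^\circ)$ contains $\cF_0$. At a point of the generic fiber we have $g_{wv}=\pi g_{vw}^{-1}$ and $F_{wv}=\pi F_{vw}^{-1}$. So all $x_v$ equal some $x$, and since $T$ is a tree, a solution is a free choice of a single $\phi_v$. The dimension is again $xd=\delta(\ux)$.
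\end{proof}

\subsection{The strata and their closures}
Let $\cS_\rho\subset\Gr(\ux,M_\Gamma)$ and $Z_\rho\subset Z_0$ be the locally closed subsets where the rank vector equals $\rho$. By Proposition \ref{prop:sub}, $\cS_\rho$ is non-empty exactly when \eqref{eq:ineq} holds, and its $\kappa$-points then form one isomorphism class.

\begin{prop}\label{prop:strata}
Suppose that $\cS_\rho$ is non-empty.
\begin{enumerate}
\item $\cS_\rho$ is irreducible, and its closure is $\bigcup_{\rho'\le\rho}\cS_{\rho'}$.
\item If $h_{vw}>0$ and $h_{wv}>0$, then raising $\rho_{vw}$ by one gives a non-empty stratum. Its isomorphism type is obtained by replacing one summand $R_{vw}\oplus R_{wv}$ by $P_v$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We first prove the same statement for $Z_\rho$. As $Z_\rho$ is a product over the edges, we may consider a single edge $\{v,w\}$. Every representation of one edge is independent. So by Lemma \ref{lem:decomp}, $Z_\rho$ is an orbit of $\GL_{x_v}\times\GL_{x_w}$, hence irreducible. Ranks cannot increase in its closure. Conversely, scaling the non-zero arrow of a summand $P_v$ or $P_w$ to zero lowers $\rho_{vw}$ or $\rho_{wv}$ by one. Thus the closure of $Z_\rho$ is $\bigcup_{\rho'\le\rho}Z_{\rho'}$.

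Now $\sigma^{-1}(\cS_\rho)=\tau^{-1}(Z_\rho)$ is a non-empty open subset of a vector bundle over $Z_\rho\cap Z^\circ$. So it is irreducible, and so is $\cS_\rho$. Preimages under open continuous maps commute with closure, whence
\[
\sigma^{-1}(\ov{\cS_\rho})=\tau^{-1}(\ov{Z_\rho})=\bigcup_{\rho'\le\rho}\sigma^{-1}(\cS_{\rho'}).
\]
The claim follows because $\sigma$ is surjective.

(2) The change raises $b_v$ by one and lowers $h_{vw}$ and $h_{wv}$ by one. It preserves \eqref{eq:ineq}.
\end{proof}

We now take $\ux=\mathbf r$. Then $h_{vw}=h_{wv}$, and we write $h_e$ for this number, where $e=\{v,w\}$. Lemma \ref{lem:decomp} also gives $M_\Gamma\cong\bigoplus_vP_v^{d_v}$ with $d_v=d-\sum_{w\sim v}m_{wv}$. Comparing ranks, we get $m_{vw}=\sum_{u\in A_{vw}}d_u$.

\begin{thm}\label{thm:components}
\begin{enumerate}
\item The stratum $\cS_\rho\subset LG_r(\Gamma)_0$ is non-empty if and only if
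\[
0\le\rho_{vw}\le r-\rho_{wv}\le\sum_{u\in A_{vw}}d_u\ \text{ for all }vw,\qquad
\sum_{w\sim v}(r-\rho_{vw})\le r\ \text{ for all }v.
\]
In that case $\dim\cS_\rho=r(d-r)-\sum_eh_e^2$.
\item The irreducible components of $LG_r(\Gamma)_0$ are the closures of the strata of projective subrepresentations $\bigoplus_vP_v^{r_v}$. They correspond bijectively to the $(r_v)\in\ZZ_{\ge0}^\Gamma$ with
\begin{equation}\label{eq:comp}
\sum_vr_v=r,\qquad \sum_{u\in A_{vw}}r_u\le\sum_{u\in A_{vw}}d_u\ \text{ for all }vw .
\end{equation}
The component of $(r_v)$ has dimension $r(d-r)$. It is the locus where $\rho_{vw}\le\sum_{u\in A_{vw}}r_u$ for all $vw$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The inequalities are \eqref{eq:ineq} for $\ux=\mathbf r$. For the dimension, consider the factor of $Z_\rho$ at an edge $e=\{v,w\}$, and put $a=\rho_{vw}$ and $c=\rho_{wv}$, so that $a+c+h_e=r$. A point of it consists of the flags $\im g_{wv}\subset\ker g_{vw}$ and $\im g_{vw}\subset\ker g_{wv}$ in $\kappa^r$, and of two isomorphisms of sizes $a$ and $c$. So this factor has dimension $2(ac+ah_e+ch_e)+a^2+c^2=r^2-h_e^2$. By Proposition \ref{prop:smooth},
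\[
\dim\cS_\rho=\sum_e(r^2-h_e^2)+rd-|\Gamma|r^2=r(d-r)-\sum_eh_e^2 .
\]

(2) By Proposition \ref{prop:strata} (1), the components correspond to the maximal $\rho$ with $\cS_\rho\ne\emptyset$. If some $h_e>0$, then $\rho$ is not maximal, by Proposition \ref{prop:strata} (2). If all $h_e=0$, then $\rho$ is maximal, since a larger vector would have some $h_e<0$. So the maximal strata are those of the projective representations $\bigoplus_vP_v^{r_v}$ with $\sum_vr_v=r$. Such a representation has $\rho_{vw}=r-\rho_{wv}=\sum_{u\in A_{vw}}r_u$, and \eqref{eq:ineq} becomes \eqref{eq:comp}. The last two claims follow from (1) and Proposition \ref{prop:strata} (1).
\end{proof}

\subsection{Flatness and singularities}
Let $X$ and $Y$ be $r\times r$ matrices of indeterminates, and put
\[
D=R[X,Y]/(XY-\pi\cdot1,\ YX-\pi\cdot1).
\]
The following known fact (see \cite{Str,MT,Gor,HO}) is proved in Appendix \ref{app}.

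\begin{prop}\label{prop:circular}
The ring $D$ is flat over $R$, and $D/\pi D$ is reduced and Cohen-Macaulay.
\end{prop}

\begin{thm}\label{thm:flat}
The scheme $LG_r(\Gamma)$ is flat over $R$, with reduced Cohen-Macaulay fibers. It is integral and Cohen-Macaulay, and it equals $M_r(\Gamma)$.
\end{thm}
\begin{proof}
For $\ux=\mathbf r$, the scheme $Z$ is a product over $R$ of copies of $\spec D$. Over the algebraically closed field $\kappa$, a product of reduced Cohen-Macaulay schemes of finite type is reduced and Cohen-Macaulay. So $Z$ is flat over $R$, with reduced Cohen-Macaulay special fiber. These properties ascend along the smooth morphism $\tau$ and descend along the smooth surjection $\sigma$. Hence $LG_r(\Gamma)$ has them.

The generic fiber is $\Gr(r,V)$. Thus $LG_r(\Gamma)$ is flat over $R$ with Cohen-Macaulay fibers, and so is Cohen-Macaulay. By flatness it is the scheme-theoretic closure of its generic fiber. Therefore it is integral and equals $M_r(\Gamma)$.
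\end{proof}

\appendix
\section{A straightening law for \texorpdfstring{$XY=YX=\pi$}{XY=YX=pi}}\label{app}
We first recall the textbook material that we use. Let $E$ be a graded algebra over a commutative ring $E_0$, generated by a finite partially ordered set $\Pi$ of elements of degree one. A product $\xi_1\cdots\xi_n$ with $n\ge0$ and $\xi_1\le\dots\le\xi_n$ in $\Pi$ is a \textit{standard monomial}. One calls $E$ an \textit{algebra with straightening law} (ASL) on $\Pi$ if
\begin{itemize}
\item[(a)] the standard monomials are linearly independent over $E_0$, and
\item[(b)] for incomparable $\xi,\eta\in\Pi$, the product $\xi\eta$ is an $E_0$-linear combination of standard monomials $\xi'\eta'$ with $\xi'\le\xi$ and $\xi'\le\eta$.
\end{itemize}
Let $\Lambda$ be the distributive lattice of sequences $I=(i_1<\dots<i_r)$ in $\{1,\dots,2r\}$, ordered componentwise. We need three facts.
\begin{itemize}
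\item[(F1)] The standard monomials of an ASL form a basis \cite[(4.1)]{BV}. In particular, a base change of an ASL is an ASL.
\item[(F2)] An ASL over a field on a distributive lattice is reduced and Cohen-Macaulay \cite[(5.7), (5.14)]{BV}.
\item[(F3)] (Hodge) Over any ring, the homogeneous coordinate ring of $\Gr(r,2r)$, generated by the maximal minors of a generic $2r\times r$ matrix, is an ASL on $\Lambda$ \cite[(4.3)]{BV}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:circular}]
Let $\alpha_1,\dots,\alpha_{2r}\in D^r$ be the rows of $\left(\begin{smallmatrix}1\\X\end{smallmatrix}\right)$, and let $\beta_1,\dots,\beta_{2r}$ be the rows of $\left(\begin{smallmatrix}Y\\1\end{smallmatrix}\right)$. The equations of $D$ give
\begin{equation}\label{eq:rows}
\alpha_iY=\beta_i,\quad \beta_iX=\pi\alpha_i\quad(i\le r);\qquad\quad
\alpha_iY=\pi\beta_i,\quad \beta_iX=\alpha_i\quad(i>r).
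\end{equation}
For $I\in\Lambda$, write $|\alpha_I|$ and $|\beta_I|$ for the minors on the rows $I$. Take new variables $s,t$, and let $E\subset D[s,t]$ be the $R$-algebra generated by all
\[
p_I=s\,|\alpha_I|,\qquad q_I=t\,|\beta_I| .
\]
Order these generators as the distributive lattice $\Pi=\Lambda\times\{0<1\}$, with $p_I=(I,0)$ and $q_I=(I,1)$. We claim that $E$ is an ASL on $\Pi$ over $R$. (For $r=1$, the only relation is $p_2q_1=\pi p_1q_2$.)

\smallskip
\textit{Step 1. Condition} (a). The ring $D\otimes K$ is the coordinate ring of $\GL_r$ over $K$, with $Y=\pi X^{-1}$. The column spaces of $\left(\begin{smallmatrix}1\\X\end{smallmatrix}\right)$ with $X$ invertible form a dense open subset of $\Gr(r,2r)$. So by (F3), for each $n$ the products $|\alpha_{I_1}|\cdots|\alpha_{I_n}|$ with $I_1\le\dots\le I_n$ are linearly independent in $D\otimes K$. By \eqref{eq:rows}, in this ring
\begin{equation}\label{eq:generic}
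|\beta_J|=\pi^{-\#\{j\in J\,:\,j>r\}}\det(Y)\,|\alpha_J| .
\end{equation}
The standard monomials of bidegree $(a,n-a)$ in $(s,t)$ are the products $p_{I_1}\cdots p_{I_a}q_{I_{a+1}}\cdots q_{I_n}$ with $I_1\le\dots\le I_n$. Up to powers of $\pi$ and the common factor $s^a(t\det Y)^{n-a}$, they are the independent products above. This proves (a).

\smallskip
\textit{Step 2. Each $p_Iq_J$ is an $R$-linear combination of standard monomials $p_{I'}q_{J'}$.} We use induction on $i_1+\dots+i_r$. If $I\le J$ there is nothing to prove. Otherwise choose $k$ with $j_k<i_k$, and consider the set of $r+1$ indices
\[
\Sigma=\{j_1<\dots<j_k<i_k<\dots<i_r\}.
\]
Suppose first that $j_k\le r$. Define alternating forms on $D^r$ by
\begin{align*}
\omega(y_1,\dots,y_k)&=\det(y_1Y,\dots,y_kY,\beta_{j_{k+1}},\dots,\beta_{j_r}),\\
\omega'(z_k,\dots,z_r)&=\det(\alpha_{i_1},\dots,\alpha_{i_{k-1}},z_k,\dots,z_r).
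\end{align*}
The form $\omega\wedge\omega'$ has degree $r+1$, so it is zero. Evaluating it on $(\alpha_l)_{l\in\Sigma}$ gives
\[
\sum_{\Sigma'\subset\Sigma,\ |\Sigma'|=k}\pm\ \omega\big((\alpha_l)_{l\in\Sigma'}\big)\ \omega'\big((\alpha_l)_{l\in\Sigma\setminus\Sigma'}\big)=0 .
\]
By \eqref{eq:rows}, the term with $\Sigma'=\{j_1,\dots,j_k\}$ is $\pm|\alpha_I||\beta_J|$. Every other term is zero or has the form $\pm\pi^c|\alpha_{I'}||\beta_{J'}|$ with $c\ge0$, where $I'$ is obtained from $I$ by replacing some entries by smaller ones. The inductive hypothesis applies to these terms.

Suppose instead that $j_k>r$, so that $i_k,\dots,i_r>r$. Omit the factors $Y$ in $\omega$, replace each $z_l$ by $z_lX$ in $\omega'$, and evaluate on $(\beta_l)_{l\in\Sigma}$. By \eqref{eq:rows}, the terms have the same description as before.

\smallskip
\textit{Step 3. Condition} (b). For $p_Ip_J$ and $q_Iq_J$, this is a specialization of (F3). For $p_Iq_J$, take the expansion from Step 2 and apply \eqref{eq:generic}. After its coefficients are multiplied by powers of $\pi$, it becomes an expansion of $|\alpha_I||\alpha_J|$ in products $|\alpha_{I'}||\alpha_{J'}|$ with $I'\le J'$. By Step 1 such an expansion is unique, so it is the one given by (F3). Hence every term has $I'\le I$ and $I'\le J$, that is, $p_{I'}\le p_I$ and $p_{I'}\le q_J$.

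\smallskip
\textit{Step 4. Conclusion.} By (F1) and (F2), $E$ is free over $R$, and $E/\pi E$ is reduced and Cohen-Macaulay. Up to sign, the generators of $E$ include $s$, $t$ and the entries of $sX$ and $tY$. Therefore
\[
E[(st)^{-1}]=D[s^{\pm1},t^{\pm1}].
\]
This ring is thus flat over $R$, and is reduced and Cohen-Macaulay modulo $\pi$. It is faithfully flat over $D$, so $D$ has the same properties.
\end{proof}

\end{document}
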